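# Max-stable processes with prescribed extremal coefficients: two-sided bounds and smallest dependency sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strokorb and Schlather proved that the Tawn–Molchanov (TM) process has the largest dependency set among all simple max-stable processes with a given extremal coefficient function (ECF), and asked whether there is also a smallest one. We answer this question for arbitrary index sets. On a countable index set, a smallest dependency set exists exactly when the measure representing the ECF lives on mutually incomparable chains, and the ECF determines the law exactly when this measure lives on an antichain. The general case reduces to the countable one. We also show that the TM process is extremal in the supermodular order, determine the exact range of every value of the distribution function, and prove a reverse inclusion between dependency sets with an optimal constant. On a finite index set we characterize all inclusion-minimal dependency sets.

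## 1. Introduction

Extremal coefficients are among the most common summaries of the dependence in a max-stable process $X=\{X_t\}_{t\in T}$. Together they form the *extremal coefficient function* (ECF) $\theta$, a function on the finite subsets of $T$. Building on [10] and [6], Strokorb and Schlather [11] characterized all ECFs and attached to each of them a *Tawn–Molchanov* (TM) *process* $X^*$. They proved that its *dependency set* $\mathcal K^*$ contains the dependency set $\mathcal K$ of every process with the same ECF [11, Theorem 32]. This gives sharp lower bounds for the finite dimensional distributions (f.d.d.). Whether the opposite end of the class is also occupied by a single dependency set was left as an open problem [11, Remark 35].

Later work has extended the extremality of $X^*$. Molchanov and Strokorb [7] carried it over to random sup-measures, and Corradini and Strokorb [2] obtained it for the concordance order, which compares both lower and upper orthants. Yuen, Stoev and Cooley [13] bounded the extreme Value-at-Risk under constraints on extremal coefficients. They found that TM models give the lower bound and that both bounds are attained by discrete spectral measures. Here we study both ends of the class of processes with ECF $\theta$.

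Our main result solves the open problem (Theorem 13). For countable $T$, write $\theta(A)=\mu(\{Q: Q\cap A\ne\varnothing\})$ with a measure $\mu$ on the non-empty subsets of $T$. Then

> a smallest dependency set with ECF $\theta$ exists if and only if $\mu$ is concentrated on a union of chains with no inclusions between different chains.

In that case we construct the corresponding process, and it is the most dependent one even in the supermodular order. For arbitrary $T$, the criterion has to hold on arbitrarily large countable subsets. As a consequence, we identify the ECFs that determine the law of the process (Corollary 16).

Three further results hold for every ECF. First, $X^*$ is the least process with ECF $\theta$ in the *supermodular order* (Theorem 5), which is strictly stronger than the concordance order. Second, we complement the lower bounds of [11] by sharp upper bounds (Theorem 7), and we show that on each finite set $M$
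$$
\frac{1}{1+\log\theta(M)}\,\mathcal K^*_M\subset\mathcal K_M\subset\mathcal K^*_M,
$$
where the factor is optimal for every value of $\theta(M)$ (Theorem 9). Third, dependency sets that are merely *minimal* with respect to inclusion always exist. In dimension $d$ we characterize them and show that they come from max-linear models with at most $d!$ columns, a bound that is attained (Theorem 10 and Example 11).

Section 2 fixes the notation, and Section 3 treats the supermodular order. The bounds for the f.d.d. follow in Section 4. Section 5, which does not depend on Section 4, deals with minimal and smallest dependency sets.

## 2. Foundations and definitions

### 2.1. Notation for max-stable processes and ECFs

All processes are *simple* max-stable, that is, they have standard Fréchet marginals. Such a process has a *spectral representation* $(\Omega,\nu,V)$ with $V_t\ge0$ and $\int V_t\,d\nu=1$, see [3] and [11, Section 2.1]. This means that its *stable tail dependence function* is
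$$
\ell(x):=-\log\mathbb P(x_tX_t\le1\text{ for all }t)=\int\max_t x_tV_t\,d\nu
$$
for finitely supported $x\in[0,\infty)^T$. Conversely, each such family $V$ defines a process. A *max-linear model* $\bigvee_j a^jZ_j$, with *columns* $a^j\in[0,\infty)^T$ and i.i.d. standard Fréchet variables $Z_j$, has $\ell(x)=\sum_j\max_t x_ta^j_t$.

The ECF is $\theta(A)=\ell(\mathbf 1_A)$, and the dependency set is
$$
\mathcal K=\{y\in[0,\infty)^T:\langle x,y\rangle\le\ell(x)\text{ for all }x\}.
$$
Its support function is $\ell$ [11, Lemma 29], so $\mathcal K\subset\mathcal K'$ is equivalent to $\ell\le\ell'$. We write $\mathcal K_M$ for the dependency set of $\{X_t\}_{t\in M}$.

We fix an ECF $\theta$ and denote by $\mathcal X(\theta)$ the class of laws with this ECF. The corresponding functions $\ell$ form a convex set. A dependency set of this class is *smallest* if it is contained in all the others, and *minimal* if it contains none of the others. The TM process $X^*\in\mathcal X(\theta)$ is given by
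$$
\ell^*(x)=\int_0^\infty\theta(\{t:x_t>u\})\,du,\tag{1}
$$
see [7, 11].

Now let $T$ be countable. We identify the subsets of $T$ with the points of $\{0,1\}^T$. By [11, Corollary 16 and Theorem 18], there is a unique Radon measure $\mu$ on the non-empty subsets with
$$
\theta(A)=\mu(\{Q:Q\cap A\ne\varnothing\}),
$$
and the functions $Q\mapsto\mathbf 1_{t\in Q}$ are spectral functions of $X^*$ with respect to $\mu$. For finite $T$,
$$
\tau_L:=\mu(\{L\})=\sum_{I\subset L}(-1)^{|I|+1}\theta((T\setminus L)\cup I).
$$
For a countable subset $S$ of an arbitrary $T$, we write $\mu_S$ for the measure belonging to the restriction $\theta|_S$.

For countable $T$, each process has a *standard representation*, in which $\nu$ is a probability measure on the Polish space $E=[0,\infty)^T\setminus\{0\}$ and $V_t(v)=v_t$. To obtain it, put $R=\sum_tc_tV_t$ with positive weights of sum one, and take the image of $R\,d\nu$ under $V/R$.

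### 2.2. Level sets and compactness

The *level sets* of $v\in E$ are the sets $\{v>u\}=\{t:v_t>u\}$ with $u>0$. The next lemma says that the members of $\mathcal X(\theta)$ are the different ways of assembling $\mu$ from chains of level sets. For finite $T$, it is the formula of [9, Lemma 3].

**Lemma 1.** *Let $T$ be countable. A process with a $\sigma$-finite spectral representation $(\Omega,\nu,V)$ has ECF $\theta$ if and only if*
$$
\mu(B)=\int\int_0^\infty\mathbf 1\{\{V>u\}\in B\}\,du\,d\nu
$$
*for all Borel families $B$ of non-empty sets.*

*Proof.* The right-hand side is a measure that gives mass $\int\max_{t\in A}V_t\,d\nu$ to $\{Q:Q\cap A\neq\varnothing\}$. It is locally finite, hence Radon. The claim follows from the uniqueness of $\mu$. ∎

**Lemma 2.** *Let $(S_i)$ be a net of subsets of $T$ that eventually contains each finite subset, and let $X^i\in\mathcal X(\theta|_{S_i})$. Along a subnet, the functions $\ell^i$ and the f.d.d. converge to those of some $X\in\mathcal X(\theta)$.*

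*Proof.* For finite $M\subset S_i$, the spectral measure of $\{X^i_t\}_{t\in M}$ on the unit simplex of $\mathbb R^M$ has mass $|M|$, so it lies in a fixed weakly compact set. By Tychonoff's theorem, these measures converge along a subnet for all $M$ simultaneously. The limits define consistent simple max-stable distributions with extremal coefficients $\theta$. Kolmogorov's theorem provides $X$. ∎

If $S\subset T$ contains the support of $x$, we put
$$
\lambda_S(x)=\min\{\ell(x):X\in\mathcal X(\theta|_S)\}.
$$
The minimum is attained by Lemma 2, and it increases with $S$. Applying Lemma 2 to minimizers on finite sets gives
$$
\lambda_T(x)=\sup\{\lambda_N(x):N\text{ finite},\ \operatorname{supp}x\subset N\subset T\}.\tag{2}
$$

## 3. The TM process and the supermodular order

**Definition 3.** A function $f$ on $[0,\infty)^M$ is *supermodular* if $f(y\vee y')+f(y\wedge y')\ge f(y)+f(y')$. We write $X\le_{\rm sm}X'$ if
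$$
\mathbb Ef(\{X_t\}_{t\in M})\le\mathbb Ef(\{X'_t\}_{t\in M})
$$
for all finite $M$ and all bounded continuous supermodular $f$.

This is the usual supermodular order [8]. It is preserved under convergence of the f.d.d., and it implies that $X'$ gives at least as much mass as $X$ to every lower and every upper orthant. In particular, $X\le_{\rm sm}X'$ implies $\mathcal K'\subset\mathcal K$.

We use Tchen's inequality [12]: among random vectors with given univariate marginals, the comonotone one is greatest in this order. It shows that averaging spectral functions increases dependence.

**Lemma 4.** *Let $X$ have the spectral representation $(\Omega,\nu,V)$, let $(Y,m)$ be a probability space and let $\kappa:\Omega\to Y$ be measurable. Suppose that functions $W_t\ge0$ satisfy*
$$
\int_{\{\kappa\in B\}}V_t\,d\nu=\int_BW_t\,dm
$$
*for all $t$ and all measurable $B$. Then the process $X'$ with spectral representation $(Y,m,W)$ satisfies $X\le_{\rm sm}X'$.*

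*Proof.* We may assume that $T$ is finite. For a measurable partition $B_1,\dots,B_n$ of $Y$, put $a^j=\int_{B_j}W\,dm$. The vector $X$ is distributed as $X^1\vee\dots\vee X^n$, where the $X^j$ are independent and arise from the restrictions of $\nu$ to $\{\kappa\in B_j\}$. Since $X^j$ has the same marginals as the comonotone vector $a^jZ_j$, Tchen's inequality gives $X^j\le_{\rm sm}a^jZ_j$.

If $f$ is supermodular, then so is $y\mapsto f(y\vee c)$ for each $c$. We may therefore replace the $X^j$ one at a time, and obtain $X\le_{\rm sm}\bigvee_ja^jZ_j$. The spectral functions of this model are the conditional expectations of the $W_t$ given the partition. Along suitable partitions they converge to $W_t$ in $L^1(m)$, and the models then converge in distribution to $X'$. ∎

**Theorem 5.** *Let $X\in\mathcal X(\theta)$.*

*(a) For every index set $T$, we have $X^*\le_{\rm sm}X$.*

*(b) If $|T|=d<\infty$, then $X\le_{\rm sm}X^\flat$ for a max-linear model $X^\flat\in\mathcal X(\theta)$ with at most $d!$ columns.*

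*Proof.* In both parts we may take $T$ finite and use a standard representation $\nu$ of $X$.

(a) By Lemma 1, the functions $\mathbf 1\{v_t>u\}$ on $E\times(0,\infty)$, with the measure $\nu\otimes du$, represent $X^*$. Apply Lemma 4 with $\kappa(v,u)=v$, $m=\nu$ and $W_t(v)=v_t$.

(b) For each enumeration $\pi=(t_1,\dots,t_d)$ of $T$, consider the convex cone
$$
C_\pi=\{a:a_{t_1}\ge\dots\ge a_{t_d}\ge0\}.
$$
Let $\kappa(v)$ be the first $\pi$, in some fixed order, with $v\in C_\pi$. Put $a^\pi=\int_{\{\kappa=\pi\}}v\,d\nu\in C_\pi$. By Lemma 4, $X\le_{\rm sm}X^\flat:=\bigvee_\pi a^\pi Z_\pi$. Each map $a\mapsto\max_{t\in A}a_t$ is linear on $C_\pi$, so $X^\flat$ has the same ECF as $X$. ∎

The models occurring in (b) are parameterized by the polytope
$$
\mathcal A(\theta)=\Big\{(a^\pi)_\pi:\ a^\pi\in C_\pi,\ \sum_\pi\max_{t\in A}a^\pi_t=\theta(A)\text{ for all }A\ne\varnothing\Big\}.
$$
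We write $\ell_a$ for the stable tail dependence function of $a\in\mathcal A(\theta)$.

**Remark 6.** The supermodular order is strictly stronger than the concordance order even among TM models, as an example in the style of [4] shows. Let $d=4$, $\tau_L=1/8$ and $\tau'_L=1/8+\varepsilon(-1)^{|L|}$ with $0<\varepsilon\le 1/8$. Then $\ell'(x)=\ell(x)-\varepsilon\min_tx_t$. By inclusion–exclusion, $X'$ gives at least as much mass as $X$ to all lower and upper orthants. However, if $N_u$ counts the components exceeding $u$, then $(N_u-2)_+$ is a supermodular function of the vector and
$$
u\,\mathbb E(N_u-2)_+\to\sum_L\tau_L(|L|-2)_+\qquad(u\to\infty).
$$
This limit is smaller by $2\varepsilon$ for $X'$.

## 4. Sharp upper bounds for the f.d.d.

### 4.1. The exact range

Let $\varnothing\neq M\subset T$ be finite and $z\in(0,\infty)^M$. Put $x_t=1/z_t$ on $M$ and $x_t=0$ elsewhere.

For finite $T$, we define a directed graph. Its vertices are a source $o$ and the sets $L\subset T$ with $\tau_L>0$ and $L\cap M\ne\varnothing$. There is an arc from $o$ to each $L$, and an arc from $K$ to $L$ whenever $K\supsetneq L$. Put $z_o=0$ and $z_L=\min_{t\in L\cap M}z_t$. Consider the following linear program, with one variable $\varphi(K,L)\ge0$ for each of the fewer than $3^{|T|}$ arcs:
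$$
\begin{aligned}
&\text{minimize }\ \sum_L\varphi(o,L)\quad\text{subject to}\\
&\sum_K\varphi(K,L)(z_L-z_K)=\tau_L,\qquad\sum_J\varphi(L,J)\le\sum_K\varphi(K,L)\qquad\text{for all }L\ne o.
\end{aligned}\tag{3}
$$

**Theorem 7.** *As $X$ ranges over $\mathcal X(\theta)$, the probability $\mathbb P(X_t\le z_t,\ t\in M)$ takes exactly the values in*
$$
\big[e^{-\ell^*(x)},\,e^{-\lambda_T(x)}\big].
$$
*For finite $T$, the number $\lambda_T(x)$ is the value of (3). In general, it is the supremum of these values over all finite $N$ with $M\subset N\subset T$.*

*Proof.* The first claim follows from Theorem 5(a), the definition of $\lambda_T$ and convexity. By (2), it remains to treat finite $T$. For a column $a$, let $\tau_L(a)$ be the length of $\{u>0:\{a>u\}=L\}$. By Lemma 1, a max-linear model has ECF $\theta$ if and only if these numbers, summed over its columns, equal $\tau_L$ for every $L\ne\varnothing$.

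Let $\varphi$ be feasible. The graph is acyclic and no vertex other than $o$ has more outflow than inflow. Hence $\varphi$ is a sum of directed paths $\gamma=(o=L_0,L_1,\dots,L_k)$ with weights $w_\gamma\ge0$, and $\sum_\gamma w_\gamma=\sum_L\varphi(o,L)$. Put
$$
a^\gamma=\sum_{j=1}^k(z_{L_j}-z_{L_{j-1}})\mathbf 1_{L_j}.
$$
Then $\tau_{L_j}(a^\gamma)=z_{L_j}-z_{L_{j-1}}$, and $a^\gamma_t\le z_t$ for $t\in M$. The columns $w_\gamma a^\gamma$, together with the columns $\tau_L\mathbf 1_L$ for $L\cap M=\varnothing$, thus form a model with ECF $\theta$ and $\ell(x)\le\sum_\gamma w_\gamma$. So $\lambda_T(x)$ is at most the value of (3).

Conversely, by Theorem 5(b), $\lambda_T(x)$ is attained by a max-linear model. Take one of its columns $a$ with $h:=\max_tx_ta_t>0$. The other columns have no level set that meets $M$. Let $L_1\supsetneq\dots\supsetneq L_k$ be the level sets of $a/h$ that meet $M$, where $L_j$ occurs between the levels $u_{j-1}$ and $u_j$, and $u_0=0$. Since $a_t/h\le z_t$ on $M$, we have $u_j\le z_{L_j}$. Form a random path from $o$ by keeping each $L_j$ independently with probability
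$$
p_j=\frac{u_j-u_{j-1}}{z_{L_j}-u_{j-1}}\in(0,1].
$$
Let $U_j$ be the $z$-value of the last kept vertex among $o,L_1,\dots,L_j$. Then $\mathbb EU_j=p_jz_{L_j}+(1-p_j)\mathbb EU_{j-1}$, so $\mathbb EU_j=u_j$ by induction.

Define $\varphi_a(K,L)$ as $h$ times the probability that the path uses the arc $(K,L)$. This flow satisfies the inequalities in (3), its outflow from $o$ is at most $h$, and
$$
\sum_K\varphi_a(K,L_j)(z_{L_j}-z_K)=h\,\mathbb E(U_j-U_{j-1})=\tau_{L_j}(a).
$$
The sum of the $\varphi_a$ over all columns is therefore feasible, with objective at most $\ell(x)=\lambda_T(x)$. ∎

**Example 8.** Let $T=M=\{1,2\}$, $\eta=\theta(M)-1$ and $x_1\ge x_2$. The only arc between sets that lowers the objective leads from $\{1,2\}$ to $\{2\}$. Using it as far as possible gives the range
$$
x_1\vee(\eta x_1+x_2)\le\ell(x)\le x_1+\eta x_2.
$$
Coefficients involving points outside $M$ can narrow this range. If $T=\{1,2,3\}$ and $\tau_L=1/2$ for the three pairs $L$, then $\eta=1/2$. There are no arcs between sets, so $\lambda_T=\ell^*$.

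### 4.2. An optimal reverse inclusion

**Theorem 9.** *For every $X\in\mathcal X(\theta)$ and every finite $M\ne\varnothing$,*
$$
\mathcal K^*_M\subset(1+\log\theta(M))\,\mathcal K_M.
$$
*Equivalently, $\mathbb P(X_t\le z_t,\ t\in M)\le\mathbb P(X^*_t\le z_t,\ t\in M)^{1/(1+\log\theta(M))}$ for all $z$.*

*For no value of $\theta(M)$ can the factor be replaced by a smaller one that depends only on this value. The best factor $c_d$ that depends only on $d=|M|$ satisfies $\log d-3\le c_d\le\log d+1$.*

*Proof.* Let $x\ne0$ be supported in $M$. Monotonicity of $\ell$ gives $u\,\theta(\{x>u\})\le\ell(x)$ and $\max_tx_t\le\ell(x)$. By (1),
$$
\ell^*(x)\le\int_0^{\ell(x)}\min\{\theta(M),\ell(x)/u\}\,du=(1+\log\theta(M))\,\ell(x).
$$
This proves the inclusion. Since $\theta(M)\le d$, it also gives $c_d\le1+\log d$.

For optimality, let $1=r_0<\dots<r_n$ and take $\Omega=[0,1]$ with Lebesgue measure. For each $j$, cover $\Omega$ by $\lceil r_j\rceil$ subintervals of length $1/r_j$. To each such interval $I$, attach an index $t$ with $V_t=r_j\mathbf 1_I$ and $x_t=1/r_j$. Then $\ell(x)=1$ and $\theta(\{x\ge1/r_j\})=r_j$. Hence $\theta(M)=r_n$ and
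$$
\ell^*(x)=1+\sum_{j=1}^n\Big(1-\frac{r_{j-1}}{r_j}\Big).
$$
For $\vartheta>1$ and $r_j=\vartheta^{j/n}$, this tends to $1+\log\vartheta$ as $n\to\infty$. The case $\vartheta=1$ is trivial.

Finally, let $d\ge3$, $k=\lfloor\sqrt{d/3}\rfloor$ and $r_j=k^2/(k-j)^2$ for $0\le j<k$. The construction uses at most $k+k^2\pi^2/6\le d$ indices, and we fill up with duplicate components on which $x$ vanishes. This gives
$$
c_d\ge\sum_{i=1}^k\frac{2i-1}{i^2}\ge2\log(k+1)-\frac{\pi^2}{6}\ge\log d-3.
$$
For $d\le2$, the lower bound follows from $c_d\ge1$. ∎

## 5. Dependency sets – minimal and smallest elements

### 5.1. Minimal dependency sets

**Theorem 10.** *(a) For every $T$, each dependency set of the class $\mathcal X(\theta)$ contains a minimal one.*

*(b) If $|T|=d<\infty$, each minimal dependency set is a polytope and belongs to a max-linear model with at most $d!$ columns.*

*(c) If $T$ is finite, then $X\in\mathcal X(\theta)$ has a minimal dependency set if and only if it minimizes $\int\ell\,dm$ over $\mathcal X(\theta)$ for some finite measure $m$ with full support on the unit simplex.*

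*Proof.* By Lemma 2, a totally ordered family of functions $\ell$ from the class has a lower bound in the class. So (a) follows from Zorn's lemma. Part (b) follows from Theorem 5(b). The condition in (c) is sufficient because stable tail dependence functions are continuous.

For necessity, let $\ell$ be minimal, so that $\ell=\ell_a$ for some $a\in\mathcal A(\theta)$. Divide the orthant into finitely many full-dimensional polyhedral cones $\Gamma_j$ with disjoint interiors, on each of which $\ell$ is linear. Let $x^1,\dots,x^p$ be points of the simplex that include generators of every $\Gamma_j$. Let $\sigma$ be the uniform distribution on the simplex, and put $y^j=\int_{\Gamma_j}x\,\sigma(dx)$.

If $b\in\mathcal A(\theta)$ satisfies $\ell_b(x^i)\le\ell(x^i)$ for all $i$, then $\ell_b\le\ell$ by sublinearity, and so $\ell_b=\ell$. In particular, $a$ minimizes $\sum_j\ell_b(y^j)$ under these constraints. All functions of $b$ involved are maxima of finitely many linear functions, so this problem is a linear program. It therefore has Lagrange multipliers $w_i\ge0$, which means that $a$ minimizes
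$$
\sum_j\ell_b(y^j)+\sum_iw_i\,\ell_b(x^i)
$$
over all of $\mathcal A(\theta)$. By Jensen's inequality, $\int\ell_b\,d\sigma\ge\sum_j\ell_b(y^j)$, with equality for $b=a$. Thus $a$ minimizes $\int\ell_b\,dm$ for $m=\sigma+\sum_iw_i\delta_{x^i}$. By Theorem 5(b), the minimum over $\mathcal A(\theta)$ is the minimum over $\mathcal X(\theta)$. ∎

**Example 11 (exchangeable ECFs).** Let $|T|=d$ and suppose that $\theta(A)$ depends only on $|A|$. By Lemma 1, the integral of the $k$th largest coordinate of $V$ equals
$$
\alpha_k=\sum_{|L|\ge k}\tau_L
$$
for every $X\in\mathcal X(\theta)$. Let $X^e$ be the model whose columns are the $d!$ permutations of $(\alpha_1,\dots,\alpha_d)/d!$.

An exchangeable $X$ can be represented by placing the ordered coordinates of $V$ along an independent, uniformly distributed enumeration $\pi$. The argument for Theorem 5(b), with $\kappa=\pi$, gives $X^e\in\mathcal X(\theta)$ and $X\le_{\rm sm}X^e$. So $X^e$ has the smallest dependency set among the exchangeable members.

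This set is minimal in the whole class. Indeed, if $\ell\le\ell^e$, then the average of $\ell$ over all permutations is exchangeable and hence at least $\ell^e$, which forces $\ell=\ell^e$. If all $\tau_L$ are positive, then $\alpha_1>\dots>\alpha_d$ and the spectral measure of $X^e$ has $d!$ atoms. The bound in Theorem 10(b) is therefore attained.

### 5.2. Existence of a smallest dependency set

Two sets are *comparable* if one contains the other. Comparability is transitive on a family of sets exactly when the family is a union of chains with no inclusions between different chains.

**Definition 12.** A countable set $S\subset T$ is *chain-split* if $\mu_S$ is concentrated on a measurable family on which comparability is transitive.

**Theorem 13.** *For an ECF $\theta$ on an arbitrary set $T$, the following statements are equivalent.*

1. *The intersection of all dependency sets with ECF $\theta$ is again a dependency set with ECF $\theta$.*
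2. *Some $X\in\mathcal X(\theta)$ satisfies $\ell(x)=\lambda_T(x)$ for all $x$ with at most two non-zero entries.*
3. *Some $X_*\in\mathcal X(\theta)$ satisfies $X\le_{\rm sm}X_*$ for all $X\in\mathcal X(\theta)$.*
4. *Every countable subset of $T$ is contained in a chain-split countable subset.*

For countable $T$, statement 4 says that $T$ itself is chain-split. For finite $T$, it says that comparability is transitive on $\{L:\tau_L>0\}$. The proof will show that $X_*$ then has one column $\sum_{L\in\mathcal C}\tau_L\mathbf 1_L$ for each of the chains $\mathcal C$.

In the following two lemmas, $T$ is countable. We call $v,w\in E$ *linked* if a non-empty level set of one is contained in a level set of the other. The idea is to cut a piece from the top of one function and place it on a piece cut from the bottom of the other. For $p,q>0$ and $\varepsilon,\delta\in(0,1)$, put $v'=(v-p)_+$, $w'=w\wedge q$ and
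$$
f_1=v-\varepsilon v',\qquad f_2=w-\delta w',\qquad f_3=\varepsilon v'+\delta w'.
$$
These functions belong to $E$.

**Lemma 14.** *(a) If $\{v>p\}\subset\{w>q\}$, then*
$$
\sum_{i=1}^3\max_Af_i=\max_Av+\max_Aw\qquad\text{for all finite }A\neq\varnothing.
$$

*(b) Let $v,w$ be linked and not proportional. After interchanging them if necessary, there are points $r\ne t$ and rational numbers $p,q,\rho>0$ and $\varepsilon,\delta\in(0,1)$ such that, with $g(f)=f(t)\vee\rho f(r)$,*
$$
\{v>p\}\subset\{w>q\}\qquad\text{and}\qquad\sum_{i=1}^3g(f_i)<g(v)+g(w).\tag{4}
$$

*Proof.* (a) Both $f_1$ and $v'$ are non-decreasing functions of $v$, so $\max_Af_1=\max_Av-\varepsilon\max_Av'$. Likewise, $\max_Af_2=\max_Aw-\delta\max_Aw'$. Wherever $v'>0$, the function $w'$ takes its largest possible value $q$. Hence $\max_Af_3=\varepsilon\max_Av'+\delta\max_Aw'$.

(b) We first show that, for one of the two orders of $v$ and $w$, there are $r,t,p,q$ with
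$$
\{v>p\}\subset\{w>q\},\qquad v_t>p,\qquad v_t>v_r,\qquad v_tw_r>w_tv_r.\tag{5}
$$
Assume that this fails for both orders. Without loss of generality, $\varnothing\ne\{v>p\}\subset\{w>q\}$. Take any $t$ with $v_t>p$, so that $w_t>q$. The failure of (5) gives
$$
v_r<v_t\ \Longrightarrow\ w_r/w_t\le v_r/v_t.
$$
In particular, $v_r\le p$ implies $w_r\le p':=pw_t/v_t<w_t$. Thus $t\in\{w>p'\}\subset\{v>p\}$, and the failure of (5) for the other order gives
$$
w_r<w_t\ \Longrightarrow\ v_r/v_t\le w_r/w_t.
$$
So the ratios $v_r/v_t$ and $w_r/w_t$ agree as soon as one of them is below $1$. If both are at least $1$, then $v_r>p$, and we may exchange the roles of $r$ and $t$. The reciprocals of the two ratios then agree as soon as one of them is below $1$. Hence the ratios agree for every $r$, so $v$ and $w$ are proportional, a contradiction.

Now assume (5). By slightly increasing $p$ and decreasing $q$, we make both rational. By (5), there is a rational $\rho>1$ with $v_t>\rho v_r$ and $\rho w_r>w_t$. Since $\rho>1$ and $v_t>p$, we also have $v'_t>\rho v'_r$. Choose first $\varepsilon$ and then $\delta$ rational and small enough. Then
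$$
g(f_1)=v_t-\varepsilon v'_t,\qquad g(f_2)=\rho w_r-\delta\rho w'_r,\qquad g(f_3)=\varepsilon v'_t+\delta q.
$$
The sum of these numbers is $g(v)+g(w)-\delta(\rho w'_r-q)$. Finally, $\rho w'_r=\min\{\rho w_r,\rho q\}>q$, because $\rho w_r>w_t>q$. ∎

The spectral measure need not have atoms, so we pass from pairs of functions to measures. We do this as in the proof in [1] that optimal transport plans are cyclically monotone. The tool is the following consequence of Kellerer's duality theorem [5], stated in [1, Proposition 2.1].

> Let $\nu$ be a probability measure on a Polish space $E$, and let $D\subset E\times E$ be Borel. Then either $D\subset(N\times E)\cup(E\times N)$ for a $\nu$-null set $N$, or $\chi(D)>0$ for a probability measure $\chi$ with both marginals equal to $\nu$.

**Lemma 15.** *Let $\nu$ be a standard representation of $X\in\mathcal X(\theta)$. Suppose that $\ell(x)=\lambda_T(x)$ for all rational $x$ with at most two non-zero entries. Then there is a Borel set $E_0$ with $\nu(E_0)=1$ in which any two linked functions are proportional.*

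*Proof.* Fix parameters $(r,t,p,q,\rho,\varepsilon,\delta)$ as in Lemma 14(b), and let $D$ be the Borel set of pairs $(v,w)$ that satisfy (4). Suppose that $\chi(D)>0$ for some $\chi$ with marginals $\nu$. Let $\chi'$ be the restriction of $\chi/2$ to $D$. Its marginals satisfy $\chi'_1+\chi'_2\le\nu$, so
$$
\tilde\nu=\nu-\chi'_1-\chi'_2+\sum_{i=1}^3\chi'\circ f_i^{-1}
$$
is a finite non-negative measure on $E$. By Lemma 14(a), it represents a process with ECF $\theta$. By (4), this process satisfies $\tilde\ell(x)<\ell(x)$ at $x=\mathbf 1_{\{t\}}+\rho\mathbf 1_{\{r\}}$, contrary to the assumption.

Hence $D\subset(N\times E)\cup(E\times N)$ for a Borel null set $N$. There are only countably many choices of the parameters. Let $E_0$ be the complement of the union of the corresponding null sets, and apply Lemma 14(b). ∎

*Proof of Theorem 13.* The implications $3\Rightarrow1\Rightarrow2$ are immediate.

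$2\Rightarrow4$. Let $S_0\subset T$ be countable. By (2), we can choose countable sets $S_0\subset S_1\subset\cdots$ such that $\lambda_{S_{n+1}}(x)=\lambda_T(x)$ for all rational $x$ with finite support in $S_n$. Put $S=\bigcup_nS_n$. The restriction of $X$ to $S$ satisfies the assumption of Lemma 15, with $S$ in place of $T$.

Let $\mathcal S$ be the family of all non-empty level sets of functions in the resulting set $E_0$. It is the image of a Borel set under a Borel map, hence analytic and $\mu_S$-measurable. By Lemma 1, $\mu_S$ is concentrated on $\mathcal S$. If two members of $\mathcal S$ are comparable, the functions they come from are linked and therefore proportional. Consequently, if $Q_2\in\mathcal S$ is comparable with both $Q_1\in\mathcal S$ and $Q_3\in\mathcal S$, then all three are level sets of one function. So $Q_1$ and $Q_3$ are comparable, and $S$ is chain-split.

$4\Rightarrow3$ *for countable $T$.* Let $\mu$ be concentrated on a family $\mathcal S$ on which comparability is transitive. By inner regularity, we may assume that $\mathcal S=\bigcup_n\mathcal D_n$ with compact families $\mathcal D_n$. We enlarge this countable list by adding all the families $\mathcal D_n\cap\{R:s\in R,\ t\notin R\}$ with $s,t\in T$.

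We first label the chains in a measurable way. Put $\kappa_n(Q)=1$ if $Q$ is comparable with a member of $\mathcal D_n$, and $\kappa_n(Q)=0$ otherwise. Comparability is a closed relation and $\mathcal D_n$ is compact, so $\{\kappa_n=1\}$ is closed. Thus $\kappa=(\kappa_n)_n$ is a Borel map into $Y=\{0,1\}^{\mathbb N}$.

If $Q,Q'\in\mathcal S$ are comparable, then $\kappa(Q)=\kappa(Q')$ by transitivity. If they are not, choose $s\in Q\setminus Q'$ and $t\in Q'\setminus Q$, and then $n$ with
$$
Q\in\mathcal D_n\subset\{R:s\in R,\ t\notin R\}.
$$
No member of $\mathcal D_n$ is comparable with $Q'$, so $\kappa_n(Q)\ne\kappa_n(Q')$. The non-empty fibres of $\kappa$ in $\mathcal S$ are therefore exactly the chains that make up $\mathcal S$.

Let $m$ be the image under $\kappa$ of a probability measure equivalent to $\mu$. Disintegration gives $\mu=\int\mu_y\,m(dy)$, where $\mu_y$ is concentrated on the chain $\mathcal S\cap\kappa^{-1}(y)$ for almost every $y$. Define
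$$
W_t(y)=\mu_y(\{Q:t\in Q\}).
$$
Within a chain, the families $\{Q:t\in Q\}$, $t\in T$, are nested. Hence $\max_{t\in A}W_t(y)=\mu_y(\{Q:Q\cap A\ne\varnothing\})$, and $(Y,m,W)$ represents a process $X_*\in\mathcal X(\theta)$.

Now let $X\in\mathcal X(\theta)$ have the standard representation $\nu$. By Lemma 1, for $\nu$-almost every $v$, the set $\{v>u\}$ lies in $\mathcal S$ for almost every $u<\sup v$. These sets are mutually comparable, so they have a common label $\tilde\kappa(v)\in Y$. The map $\tilde\kappa$ is measurable, because its $n$th coordinate indicates whether $\int_0^{\sup v}\kappa_n(\{v>u\})\,du$ is positive. Using Lemma 1 again, we obtain
$$
\int_{\{\tilde\kappa\in B\}}v_t\,d\nu=\mu(\{Q:t\in Q,\ \kappa(Q)\in B\})=\int_BW_t\,dm.
$$
Lemma 4 gives $X\le_{\rm sm}X_*$.

$4\Rightarrow3$ *for arbitrary $T$.* The chain-split countable sets $S$ are directed by inclusion and eventually contain each finite set. On each of them, we have just constructed a greatest process $X_*^S$. By Lemma 2, a subnet converges to some $X_*\in\mathcal X(\theta)$. Every $X\in\mathcal X(\theta)$ satisfies $X|_S\le_{\rm sm}X_*^S$, and this inequality passes to the limit. ∎

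### 5.3. Consequences and examples

**Corollary 16.** *The TM process is the only simple max-stable process with ECF $\theta$ if and only if every countable subset of $T$ is contained in a countable set $S$ for which $\mu_S$ is concentrated on an antichain.*

*Proof.* Let $\mu_S$ be concentrated on an antichain, and let $\nu$ be a standard representation of a member of $\mathcal X(\theta|_S)$. By Lemma 1, almost every $v$ has only one non-empty level set, so it is a multiple of an indicator function. For $x$ supported in $S$, this gives
$$
\ell(x)=\int\max_{t\in Q}x_t\,\mu_S(dQ)=\ell^*(x).
$$

Conversely, if $X^*$ is the only member of the class, it satisfies statement 2 of Theorem 13. In the proof of $2\Rightarrow4$, we may then choose $\nu$ and $E_0$ so that $E_0$ consists of multiples of indicator functions. Comparable members of $\mathcal S$ are then equal. ∎

**Remark 17.** Let $T$ be a separable metric space and let $\theta$ be continuous in the sense of [11, Definition 22]. Then the criteria in Theorem 13 and Corollary 16 can be checked on any single countable dense set $S$. Indeed,
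$$
\int|V_s-V_t|\,d\nu=2\big(\theta(\{s,t\})-1\big),
$$
so spectral functions on $S$ extend uniquely to $T$ by $L^1$-continuity. Restriction is therefore a bijection from $\mathcal X(\theta)$ to $\mathcal X(\theta|_S)$, and it preserves the inclusion of dependency sets in both directions.

**Example 18 (discrete index sets).** Let $2\le|T|<\infty$ and suppose that all $\tau_L$ are positive. Two different singletons are both comparable with $T$, so there is no smallest dependency set. For $|T|=2$, a smallest one exists only if $\theta(T)\in\{1,2\}$.

On the other hand, consider the stationary process
$$
X_t=\tfrac15\,(2Z_t\vee2Z_{t-1}\vee Z_{t-3}),\qquad t\in\mathbb Z.
$$
Its measure $\mu$ lives on the chains $\{i,i+1\}\subset\{i,i+1,i+3\}$, $i\in\mathbb Z$, and there are no inclusions between different chains. So $X$ has the smallest dependency set for its ECF. By Corollary 16, this set differs from $\mathcal K^*$.

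**Example 19 (spatial processes).** Let $T=\mathbb R^k$ and $S=\mathbb Q^k$. For the moving maxima process built from the normalized indicator function of an open ball, $\mu_S$ lives on the traces of the translates of that ball. These form an antichain, so no other simple max-stable process has the same ECF.

Now let $\theta$ be the continuous ECF of a process whose spectral functions are continuous, strictly positive and vanish at infinity. This covers moving maxima with a Gaussian kernel and Brown–Resnick processes with variogram $\|t\|^\alpha$, $0<\alpha\le2$. We claim that there is no smallest dependency set.

Otherwise, $\mu_S$ is concentrated on a family $\mathcal S$ of bounded sets on which comparability is transitive. By Lemma 1, $\mathcal S$ contains the traces on $S$ of almost all non-empty level sets of some spectral function. These eventually contain any given bounded subset of $S$. So any two members of $\mathcal S$ lie in a third, and $\mathcal S$ is a single chain. Then $\theta(\{s,t\})=1$ for all $s,t\in S$. Hence almost all spectral functions are constant, which is a contradiction.

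**Remark 20.** Minimal dependency sets exist on every index set, but Theorem 10(c) characterizes them only on finite ones. We do not know a corresponding description for infinite $T$ when the conditions of Theorem 13 fail.
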